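\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Mbar}{\overline{\cM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On Zhou's Formulas for Two-Partition Hodge Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's formula for the Hopf link invariant $\cW_{\mu,\nu}$
in terms of skew Schur functions:
count matrices over a finite field by rank, and apply the Cauchy--Binet formula once.
His theorem on the initial values of two-partition Hodge integrals follows.
The determinant used in the proof also reduces his conjecture on these integrals,
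now a theorem of Liu, Liu and Zhou, to the Mari\~no--Vafa formula.
\end{abstract}
\maketitle

\section{Introduction}

Hodge integrals are the intersection numbers of $\psi$ and $\lambda$ classes on $\Mbar_{g,n}$.
Localization on local toric surfaces produces a family of them indexed by pairs of partitions,
with a generating series $G^{\bullet}(\tau)$.
Zhou \cite{Zho} conjectured that
\begin{equation} \label{eqn:Conj}
G^{\bullet}(\tau) = R^{\bullet}(\tau),
\end{equation}
where $R^{\bullet}(\tau)$ is built from the leading terms $\cW_{\mu,\nu}$
of the colored invariants of the Hopf link.
(Definitions are in Sections \ref{sec:Pre} and \ref{sec:Conjecture}.)
The main theorem proved in his paper is the identity
\begin{equation} \label{eqn:Key}
\cW_{\mu,\nu}
= (-1)^{|\mu|+|\nu|} q^{\frac{\kappa_{\mu}+\kappa_{\nu}+|\mu|+|\nu|}{2}}
\sum_{\eta} q^{-|\eta|} s_{\mu/\eta}(1,q,\dots)\, s_{\nu/\eta}(1,q,\dots),
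\end{equation}
from which he obtained (\ref{eqn:Conj}) at $\tau=-1$.
Liu, Liu and Zhou \cite{LLZ2} then proved (\ref{eqn:Conj}) for all $\tau$,
using this initial value and virtual localization on moduli spaces of relative stable maps.

Several proofs of (\ref{eqn:Key}) are known.
Zhou expands a quotient of determinants into a multiple sum, passes to a limit, resums,
and inverts the result by an orthogonality relation.
The identity is also the two-leg case of the cyclic symmetry of the topological vertex.
As such it follows from the transfer matrix enumeration of plane partitions
by Okounkov, Reshetikhin and Vafa \cite{ORV}.
Takasaki and Nakatsu \cite[Appendix B]{Tak-Nak} derive it from the shift symmetries
of the quantum torus algebra acting on the fermionic Fock space.

The work closest to ours concerns minors.
Morton and Lukac \cite{Mor-Luk} expressed the Hopf link invariants by minors of the matrix $(q^{ab})$,
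and Garc\'{\i}a-Garc\'{\i}a and Tierz \cite{GT2} treated them as Toeplitz minors
whose symbol is a theta function.
This gives another route to (\ref{eqn:Key}).
One factors the symbol by Jacobi's triple product
and applies the limit theorem of Bump and Diaconis \cite{Bum-Dia}
in the form of \cite[Theorem 1]{GT1}.
That theorem is proved by an infinite Cauchy--Binet expansion
over the partitions containing $\mu$ and $\nu$, followed by a resummation.

We use the same minors, but factor the matrix in the opposite order,
as lower triangular times upper triangular.
The Cauchy--Binet expansion is then a finite sum over the partitions contained in $\mu$ and $\nu$,
and it is already (\ref{eqn:Key}), term by term, up to factors $1-q^{-j}$ with $j \to \infty$.
No inversion, resummation, theta function or operator formalism is needed.
The factorization itself is known \cite{Pas-Dam, Kuz},
and amounts to Landsberg's count of matrices of given rank \cite{Lan}.
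Our contribution is its use here.
We include the proofs of both the minor formula and the factorization.

The same determinant has a second application.
At $\tau=1/m$ it shows that $R^{\bullet}$, like $G^{\bullet}$,
is determined by its one-partition part.
Thus (\ref{eqn:Conj}) follows by interpolation in $\tau$
from the Mari\~no--Vafa formula \cite{Mar-Vaf, LLZ1, Oko-Pan},
with no further localization and no cut-and-join equation.
We quote the Mari\~no--Vafa formula without proof, and use it only for this application.
The idea of merging partitions at $\tau=1$ is in \cite[Section 7]{Zho} and \cite{LLLZ}.
Reductions at other rational values were studied by Nakatsu and Takasaki \cite{Nak-Tak, Tak},
who take (\ref{eqn:Conj}) as known,
and determinants of this Gaussian type underlie the matrix model for torus knots \cite{BEM}.
To our knowledge the deduction of (\ref{eqn:Conj}) from the one-partition case is new.

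Sections \ref{sec:Pre} and \ref{sec:Conjecture} fix the notation.
We prove (\ref{eqn:Key}) in Section \ref{sec:RefW}, which depends only on Section \ref{sec:Pre}.
Section \ref{sec:Initial} treats $\tau=-1$, Section \ref{sec:Rational} treats $\tau=1/m$,
and Section \ref{sec:Examples} contains two examples.

\section{Preliminaries}
\label{sec:Pre}

\subsection{Partitions}
A partition $\mu$ has size $|\mu|$ and length $l(\mu)$, and we set $\mu_i=0$ for $i>l(\mu)$.
If $m_j$ of its parts equal $j$, then $z_{\mu}=\prod_j j^{m_j} m_j!$.
Put
$$\rho_i = \tfrac12 - i, \qquad \tilde\mu_i = \mu_i+\rho_i,$$
and
\begin{equation} \label{eqn:Kappa}
\kappa_{\mu} = \sum_i \mu_i(\mu_i-2i+1)
= \sum_i (\tilde\mu_i^2-\rho_i^2)
= 2\sum_i \sum_{v=1}^{\mu_i} (v-i).
\end{equation}

\subsection{Symmetric functions}
Our notation is that of \cite[Chapter I]{Mac}.
For $n \geq l(\mu), l(\eta)$, the definition of Schur polynomials and the Jacobi--Trudi formula read
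\begin{align}
s_{\mu}(x_1,\dots,x_n)
& = \det\big(x_i^{\tilde\mu_j}\big)_{1\leq i,j\leq n}
\Big/ \det\big(x_i^{\rho_j}\big)_{1\leq i,j\leq n}, \label{eqn:Schur} \\
s_{\mu/\eta} & = \det (h_{\mu_i-\eta_j-i+j})_{1\leq i,j\leq n}. \label{eqn:JT}
\end{align}
Here $h_k=0$ for $k<0$.
The function $s_{\mu/\eta}$ has degree $|\mu|-|\eta|$ and vanishes unless $\eta\subset\mu$.

The value of a symmetric function at $(1,q,q^2,\dots)$ is a rational function of $q$,
and we always regard it as such.
In particular $p_d$ has the value $1/(1-q^d)$, and $h_k$ has the value $1/\prod_{i=1}^k(1-q^i)$.
It is convenient to rescale to $\xi = (-q^{1/2}, -q^{3/2}, \dots)$. With
$$[d]=q^{d/2}-q^{-d/2}, \qquad \phi_k=\prod_{i=1}^k (1-q^{-i}),$$
we then have
\begin{equation} \label{eqn:Xi}
p_d(\xi) = \frac{(-1)^{d-1}}{[d]}, \qquad h_k(\xi) = \frac{q^{-k^2/2}}{\phi_k} \quad (k \geq 0).
\end{equation}

\subsection{Definition of $\cW_{\mu,\nu}$}
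Let $l=l(\mu)$. Following \cite[Section 5]{Zho}, put
\begin{align*}
\cW_{\mu} & = q^{\kappa_{\mu}/4} \prod_{1\leq i<j\leq l} \frac{[\mu_i-\mu_j+j-i]}{[j-i]}
\prod_{i=1}^{l}\prod_{v=1}^{\mu_i} \frac{1}{[v-i+l]}, \\
\cE_{\mu}(t) & = \prod_{j=1}^{l} \frac{1+q^{\mu_j-j}t}{1+q^{-j}t}
\cdot \sum_{k\geq 0} \frac{t^k}{\prod_{i=1}^k (q^i-1)}, \\
\cW_{\mu,\nu} & = q^{|\nu|/2}\, \cW_{\mu}\, s_{\nu}(\cE_{\mu}).
\end{align*}
Here $s_{\nu}(\cE_{\mu})$ is the value of $s_{\nu}$
when each $e_k$ is replaced by the coefficient of $t^k$ in $\cE_{\mu}(t)$.
Thus $\cW_{\mu,\nu}$ is a rational function of $q^{1/2}$.

\section{Zhou's Conjecture}
\label{sec:Conjecture}

\subsection{The two generating series}
We use the normalization of \cite[Section 1]{LLZ2}.
Let $\Lambda_g^{\vee}(u)=\sum_{i=0}^g(-1)^i\lambda_i u^{g-i}$, and let
$$A_d(\tau) = \frac{1}{d!}\prod_{a=1}^{d-1}(d\tau+a).$$
Define a series, symmetric in $w_1, \dots, w_l$, by
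\begin{multline*}
F(w_1,\dots,w_l) = -(\sqrt{-1}\lambda)^l \big(\tau(\tau+1)\big)^{l-1} \\
\cdot \sum_{g\geq 0} \lambda^{2g-2} \int_{\Mbar_{g,l}}
\frac{\Lambda_g^{\vee}(1)\Lambda_g^{\vee}(\tau)\Lambda_g^{\vee}(-1-\tau)}
{\prod_{i=1}^l \frac{1}{w_i}\big(\frac{1}{w_i}-\psi_i\big)}.
\end{multline*}
As usual, the integrals with $(g,l)=(0,1)$ and $(0,2)$ stand for $1$ and $w_1^2w_2^2/(w_1+w_2)$.
For partitions $\alpha,\beta$, not both empty, put
\begin{equation} \label{eqn:G}
G_{\alpha,\beta}(\tau)
= \frac{F(\alpha,\beta/\tau)}{z_{\alpha}z_{\beta}}
\prod_{i=1}^{l(\alpha)} A_{\alpha_i}(\tau) \prod_{j=1}^{l(\beta)} A_{\beta_j}(1/\tau),
\end{equation}
where the arguments of $F$ are the $l(\alpha)+l(\beta)$ numbers $\alpha_i$ and $\beta_j/\tau$.
With two sets of power sums $p^{\pm}$ and $q=e^{\sqrt{-1}\lambda}$,
the two sides of (\ref{eqn:Conj}) are
\begin{align*}
G^{\bullet}(\tau)
& = \exp\Big(\sum_{(\alpha,\beta)\neq(\emptyset,\emptyset)}
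G_{\alpha,\beta}(\tau)\, p^+_{\alpha}p^-_{\beta}\Big), \\
R^{\bullet}(\tau)
& = \sum_{\mu,\nu} q^{(\tau\kappa_{\mu}+\kappa_{\nu}/\tau)/2}\,
\cW_{\mu,\nu}\, s_{\mu}(p^+)s_{\nu}(p^-),
\end{align*}
where $s_{\mu}(p)=\sum_{|\alpha|=|\mu|}\chi_{\mu}(\alpha)p_{\alpha}/z_{\alpha}$.
In both series the coefficient of $\lambda^j p^+_{\alpha}p^-_{\beta}$
is a rational function of $\tau$ with no pole on $\tau>0$.

\subsection{Mari\~no--Vafa formula}
This formula, conjectured in \cite{Mar-Vaf} and proved in \cite{LLZ1, Oko-Pan},
states in the present notation that
\begin{equation} \label{eqn:MV}
G^{\bullet}(\tau)\big|_{p^-=0}
= \sum_{\mu} q^{\tau\kappa_{\mu}/2}\,\cW_{\mu}\, s_{\mu}(p^+)
= R^{\bullet}(\tau)\big|_{p^-=0}.
\end{equation}
It enters only in the proof of Theorem \ref{thm:Conj}.

\section{The Reformulation of $\cW_{\mu,\nu}$}
\label{sec:RefW}

Both sides of (\ref{eqn:Key}) are rational in $q^{1/2}$,
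so in this section we take $q$ to be a real number greater than $1$.

\subsection{A determinant for $\cW_{\mu,\nu}$}
For real $\tau\neq 0$ and $n\geq l(\mu),l(\nu)$, put
$$D^n_{\mu,\nu}(\tau)
= \det\Big(q^{(\tau\tilde\mu_i+\tilde\nu_j)^2/(2\tau)}\Big)_{1\leq i,j\leq n}.$$
The first lemma unwinds the definition of $\cW_{\mu,\nu}$ (cf.\ \cite{Mor-Luk}).

\begin{lemma} \label{lm:Limit}
We have
$$\lim_{n\to\infty} \frac{D^n_{\mu,\nu}(\tau)}{D^n_{\emptyset,\emptyset}(\tau)}
= q^{(\tau\kappa_{\mu}+\kappa_{\nu}/\tau)/2}\,\cW_{\mu,\nu}.$$
\end{lemma}

\begin{proof}
Take $q^{\tau\tilde\mu_i^2/2}$ out of row $i$ and $q^{\tilde\nu_j^2/(2\tau)}$ out of column $j$,
and do the same in the denominator.
By (\ref{eqn:Kappa}) this gives the stated power of $q$. What remains is
\begin{equation} \label{eqn:Two}
\frac{\det(q^{\tilde\mu_i\tilde\nu_j})}{\det(q^{\tilde\mu_i\rho_j})}
\cdot \frac{\det(q^{\tilde\mu_i\rho_j})}{\det(q^{\rho_i\rho_j})}.
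\end{equation}
The denominators are nonzero, by Vandermonde's formula
$$\det(q^{\tilde\mu_i\rho_j})
=\prod_i q^{-n\tilde\mu_i/2}\prod_{i<j}[\tilde\mu_i-\tilde\mu_j].$$

By (\ref{eqn:Schur}), the first quotient in (\ref{eqn:Two}) is
$q^{|\nu|/2}s_{\nu}(q^{\mu_1-1},\dots,q^{\mu_n-n})$.
The sum over $k$ in $\cE_{\mu}(t)$ equals $\prod_{j\geq1}(1+q^{-j}t)$,
since both solve $E(qt)=(1+t)E(t)$ with $E(0)=1$.
So $\cE_{\mu}(t)=\prod_{j\geq1}(1+q^{\mu_j-j}t)$,
and the first quotient tends to $q^{|\nu|/2}s_{\nu}(\cE_{\mu})$.

By Vandermonde's formula, the second quotient is
\begin{multline*}
q^{-n|\mu|/2}\prod_{1\leq i<j\leq n}\frac{[\mu_i-\mu_j+j-i]}{[j-i]} \\
= \prod_{1\leq i<j\leq l}\frac{[\mu_i-\mu_j+j-i]}{[j-i]}
\prod_{i=1}^l\prod_{v=1}^{\mu_i}\frac{q^{-n/2}[v-i+n]}{[v-i+l]},
\end{multline*}
where $l=l(\mu)$ and, for each $i$, the product over $j>l$ has been telescoped.
Since $q^{-n/2}[v-i+n]\to q^{(v-i)/2}$, this tends to $\cW_{\mu}$ by (\ref{eqn:Kappa}).
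\end{proof}

\subsection{Counting matrices by rank}

\begin{lemma} \label{lm:Rank}
For integers $a,b\geq0$ we have
$$q^{-(a-b)^2/2} = \phi_a\phi_b \sum_{k\geq0} \frac{h_{a-k}(\xi)\,h_{b-k}(\xi)}{\phi_k}.$$
\end{lemma}

\begin{proof}
Multiply by $q^{(a^2+b^2)/2}$. By (\ref{eqn:Xi}) the claim becomes
$$q^{ab} = \sum_{k=0}^{\min(a,b)} \frac{I_{a,k}I_{b,k}}{I_{k,k}},
\qquad\text{where}\quad
I_{a,k} = q^{ak}\frac{\phi_a}{\phi_{a-k}} = \prod_{i=0}^{k-1}(q^a-q^i).$$
Both sides are rational in $q$, so we may assume that $q$ is a prime.
Then $I_{a,k}$ is the number of $a\times k$ matrices of rank $k$ over $\bF_q$.
An $a\times b$ matrix of rank $k$ is the product of an $a\times k$ and a $k\times b$ matrix,
both of rank $k$, in exactly $I_{k,k}$ ways, one for each ordered basis of its column space.
So both sides count all $a\times b$ matrices over $\bF_q$.
\end{proof}

\subsection{The skew Schur function formula}

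\begin{theorem}[{\cite[Theorem 5.1]{Zho}}] \label{thm:Key}
For all partitions $\mu$ and $\nu$ the identity (\ref{eqn:Key}) holds, and
\begin{equation} \label{eqn:Keynu}
s_{\nu}(\cE_{\mu}) = (-1)^{|\nu|}q^{\kappa_{\nu}/2}\sum_{\eta} q^{-|\eta|}
\frac{s_{\mu/\eta}(1,q,\dots)}{s_{\mu}(1,q,\dots)}\, s_{\nu/\eta}(1,q,\dots).
\end{equation}
\end{theorem}

\begin{proof}
The $(i,j)$ entry of $D^n_{\mu,\nu}(-1)$ is $q^{-(a-b)^2/2}$
with $a=\mu_i+n-i$ and $b=\nu_j+n-j$.
Insert Lemma \ref{lm:Rank} and apply the Cauchy--Binet formula.
This gives a sum over $k_1>\dots>k_n\geq0$,
and we write $k_j=\eta_j+n-j$ for a partition $\eta$.
By (\ref{eqn:JT}) the result is
\begin{equation} \label{eqn:Finite}
D^n_{\mu,\nu}(-1)
= \sum_{\eta\subset\mu\cap\nu} \frac{\Phi_{\mu}\Phi_{\nu}}{\Phi_{\eta}}\,
s_{\mu/\eta}(\xi)\,s_{\nu/\eta}(\xi),
\qquad \Phi_{\eta}=\prod_{i=1}^n\phi_{\eta_i+n-i}.
\end{equation}
In particular $D^n_{\emptyset,\emptyset}(-1)=\Phi_{\emptyset}$.
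For every fixed partition $\eta$,
$$\frac{\Phi_{\eta}}{\Phi_{\emptyset}}
= \prod_{i=1}^{l(\eta)}\prod_{v=1}^{\eta_i}\big(1-q^{-(v-i+n)}\big) \longrightarrow 1
\qquad (n\to\infty).$$
Divide (\ref{eqn:Finite}) by $\Phi_{\emptyset}$ and let $n\to\infty$.
The range of summation is finite and independent of $n$, so Lemma \ref{lm:Limit} gives
\begin{equation} \label{eqn:KeyXi}
q^{-(\kappa_{\mu}+\kappa_{\nu})/2}\,\cW_{\mu,\nu}
= \sum_{\eta} s_{\mu/\eta}(\xi)\,s_{\nu/\eta}(\xi).
\end{equation}
By homogeneity this is (\ref{eqn:Key}).
Dividing (\ref{eqn:Key}) by its special case $\nu=\emptyset$, and then by $q^{|\nu|/2}$,
gives (\ref{eqn:Keynu}).
\end{proof}

\begin{remark}
The exact formula (\ref{eqn:Finite}) is closely related to the Schur case
of Okounkov's binomial formula for Macdonald polynomials \cite{Oko}.
\end{remark}

\section{Initial Values at $\tau=-1$}
\label{sec:Initial}

For completeness we derive the initial values from (\ref{eqn:KeyXi}).
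This step follows \cite[Section 6]{Zho} and uses the same two facts about Hodge integrals:
Mumford's relation $\Lambda_g^{\vee}(1)\Lambda_g^{\vee}(-1)=(-1)^g$ \cite{Mum},
and the formula of Faber and Pandharipande \cite{Fab-Pan},
\begin{equation} \label{eqn:FP}
1+\sum_{g\geq1}t^{2g}\int_{\Mbar_{g,1}}\psi_1^{2g-2}\lambda_g = \frac{t/2}{\sin(t/2)}.
\end{equation}

\subsection{The left-hand side}
At $\tau=-1$ we have $A_d(-1)=(-1)^{d-1}/d$, and the numerator in the integrand of $F$ is $\lambda_g$.
By (\ref{eqn:FP}), $F(\pm d)=d/[d]$. Hence by (\ref{eqn:Xi}),
$$G_{(d),\emptyset}(-1)=G_{\emptyset,(d)}(-1)=p_d(\xi)/d.$$
A term with $l\geq2$ marked points contains the factor $\tau+1$.
It therefore vanishes at $\tau=-1$ unless $(g,l)=(0,2)$ and $w_1+w_2$ also vanishes there,
which forces $\alpha=\beta=(d)$.
The genus zero term of $F(d,d/\tau)$ is identically $d^3$,
so $G_{(d),(d)}(-1)=d\,A_d(-1)^2=1/d$. Thus
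\begin{equation} \label{eqn:Left}
G^{\bullet}(-1) = \exp\sum_{d\geq1}\frac{p_d(\xi)(p_d^++p_d^-)+p_d^+p_d^-}{d}.
\end{equation}

\subsection{The right-hand side}
The Cauchy identities \cite[I.4, I.5]{Mac} say that
\begin{align*}
\sum_{\mu}s_{\mu/\eta}(\xi)s_{\mu}(p) & = s_{\eta}(p)\exp\sum_{d\geq1}\frac{p_d(\xi)p_d}{d}, \\
\sum_{\eta}s_{\eta}(p^+)s_{\eta}(p^-) & = \exp\sum_{d\geq1}\frac{p_d^+p_d^-}{d}.
\end{align*}
By (\ref{eqn:KeyXi}),
$$R^{\bullet}(-1)
= \sum_{\mu,\nu,\eta} s_{\mu/\eta}(\xi)s_{\mu}(p^+)\, s_{\nu/\eta}(\xi)s_{\nu}(p^-).$$
Summing over $\mu$ and $\nu$, and then over $\eta$, gives (\ref{eqn:Left}).
This establishes the following.

\begin{theorem}[{\cite[Theorem 6.1]{Zho}}] \label{thm:Initial}
We have $G^{\bullet}(-1)=R^{\bullet}(-1)$.
\end{theorem}

\section{Values at $\tau=1/m$}
\label{sec:Rational}

For a power series $Z$ in $p^{\pm}$, define $Z_{\langle\alpha,\beta\rangle}$ by
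$$Z=\sum_{\alpha,\beta} Z_{\langle\alpha,\beta\rangle}\,
\frac{p^+_{\alpha}p^-_{\beta}}{z_{\alpha}z_{\beta}}.$$

\begin{proposition} \label{prop:Move}
Let $m$ and $d$ be positive integers.
Both $Z=G^{\bullet}(1/m)$ and $Z=R^{\bullet}(1/m)$ satisfy
\begin{equation} \label{eqn:Move}
Z_{\langle\alpha,\,\beta\cup(d)\rangle} = Z_{\langle\alpha\cup(md),\,\beta\rangle}
\qquad\text{for all } \alpha,\beta.
\end{equation}
\end{proposition}

\begin{proof}
Put $\tau=1/m$.
In (\ref{eqn:G}), a part $d$ of the second partition and a part $md$ of the first
supply the same argument $md$ to $F$.
They also supply the same factor
$$A_d(m)=\frac{(md+d-1)!}{(md)!\,d!}=A_{md}(1/m).$$
So $\log G^{\bullet}(1/m)$ satisfies (\ref{eqn:Move}).
Now (\ref{eqn:Move}) says that $Z$ is annihilated by the derivation
$\partial/\partial p^-_d-m\,\partial/\partial p^+_{md}$.
It therefore holds for $G^{\bullet}(1/m)$ as well.

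For $Z=R^{\bullet}(\tau)$ we have $Z_{\langle\alpha,\beta\rangle}=r(p_{\alpha},p_{\beta})$,
where $r$ is the bilinear form on symmetric functions given by
$$r(s_{\mu},s_{\nu})=q^{(\tau\kappa_{\mu}+\kappa_{\nu}/\tau)/2}\,\cW_{\mu,\nu}.$$
Its values are rational in $q^{1/(2m)}$, so we may again take $q>1$ real.
Define a linear functional on the span of the monomials $x^uy^v$,
$u,v\in(\bZ+\frac12)^n$, by
$$L_n(x^uy^v)=\prod_{i=1}^n q^{(\tau u_i+v_i)^2/(2\tau)},$$
and put $\Delta=\det(x_i^{\rho_j})\det(y_i^{\rho_j})$.
Using (\ref{eqn:Schur}) and expanding both determinants, we find
$$L_n\big(s_{\mu}(x)s_{\nu}(y)\Delta\big)
= L_n\big(\det(x_i^{\tilde\mu_j})\det(y_i^{\tilde\nu_j})\big) = n!\,D^n_{\mu,\nu}(\tau).$$
By Lemma \ref{lm:Limit} and bilinearity,
$$r(f,g)=\lim_{n\to\infty}\frac{L_n(f(x)g(y)\Delta)}{L_n(\Delta)}$$
for all symmetric functions $f$ and $g$.
Multiplying a monomial by $y_i^d$ or by $x_i^{md}$ changes $\tau u_i+v_i$ by the same amount $d$,
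so the two products have the same image under $L_n$.
Summing over $i$ gives $r(f,p_dg)=r(p_{md}f,g)$, which is (\ref{eqn:Move}).
\end{proof}

\begin{theorem}[Zhou's conjecture; \cite{LLZ2}] \label{thm:Conj}
We have $G^{\bullet}(\tau)=R^{\bullet}(\tau)$.
\end{theorem}

\begin{proof}
At $\tau=1/m$, repeated use of Proposition \ref{prop:Move} gives
$$Z_{\langle\alpha,\beta\rangle}=Z_{\langle\alpha\cup m\beta,\,\emptyset\rangle},
\qquad m\beta=(m\beta_1,m\beta_2,\dots),$$
for both series.
By (\ref{eqn:MV}) the right-hand side is the same for both.
So the coefficient of $\lambda^jp^+_{\alpha}p^-_{\beta}$ in $G^{\bullet}(\tau)-R^{\bullet}(\tau)$
is a rational function of $\tau$ that vanishes at $1,\frac12,\frac13,\dots$.
It is therefore zero.
\end{proof}

\begin{remark}
For $m=1$ the proof of Proposition \ref{prop:Move} gives $r(f,g)=r(fg,1)$.
If $s_{\mu}s_{\nu}=\sum_{\eta}c^{\eta}_{\mu\nu}s_{\eta}$, it follows that
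$$\cW_{\mu,\nu}=q^{-(\kappa_{\mu}+\kappa_{\nu})/2}
\sum_{\eta}c^{\eta}_{\mu\nu}\,q^{\kappa_{\eta}/2}\,\cW_{\eta}.$$
This is \cite[Theorem 7.1]{Zho}, where $c^{\eta}_{\mu\nu}$ is written as a character sum
and (\ref{eqn:Conj}) is assumed.
The derivation here involves no Hodge integrals.
\end{remark}

\section{Examples}
\label{sec:Examples}

\subsection{The case $\mu=\nu=(1)$}
Formula (\ref{eqn:Finite}) gives
$$\frac{D^n_{(1),(1)}(-1)}{D^n_{\emptyset,\emptyset}(-1)}
= \frac{(1-q^{-n})^2}{[1]^2}+(1-q^{-n}).$$
This agrees with (\ref{eqn:Two}), whose two factors are
$[1]+(1-q^{-n})/[1]$ and $(1-q^{-n})/[1]$.
In the limit, $\cW_{(1),(1)}=[1]^{-2}+1$.

\subsection{The case $\tau=1/2$}
We have $\cW_{(2)}=q^{1/2}/([1][2])$, $\cW_{(1,1)}=q^{-1/2}/([1][2])$
and $p_2=s_{(2)}-s_{(1,1)}$. Hence
$$r(p_2,1)=q^{1/2}\cW_{(2)}-q^{-1/2}\cW_{(1,1)}=\frac{1}{[1]}=r(1,p_1),$$
which is (\ref{eqn:Move}) with $m=2$, $d=1$ and $\alpha=\beta=\emptyset$.

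\end{document}
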